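# The relative Kostant theorem from one splitting lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Čap and Souček prove a relative version of Kostant's theorem by Hodge theory, and deduce from it a product formula for the homology of nested nilradicals. We reverse this order. The product formula follows directly from complete reducibility, and two applications of it prove the theorem, using Demazure's reflection argument. The only homology ever computed is the kernel and cokernel of the raising operator on an irreducible $\mathfrak{sl}_2$-module. Kostant's classical theorem is not assumed; it is obtained as a special case.

## 1. The theorem

All Lie algebras and modules are finite-dimensional. They are complex unless stated otherwise.

Let $\mathfrak q\subset\mathfrak p$ be parabolic subalgebras of a semisimple Lie algebra $\mathfrak g$. Choose a Cartan subalgebra $\mathfrak h$ and positive roots $\Delta^+$ for which both are standard. Write
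$$\mathfrak p=\mathfrak p_0\ltimes\mathfrak p_+,\qquad \mathfrak q=\mathfrak q_0\ltimes\mathfrak q_+$$
for the Levi decompositions. For $\mathfrak s\subset\mathfrak g$, let $\Delta^+(\mathfrak s)$ be the set of positive roots $\alpha$ with $\mathfrak g_\alpha\subset\mathfrak s$.

Let $W$ be the Weyl group, $\ell$ its length function, and $\delta$ half the sum of the positive roots. Put
$$w\cdot\lambda=w(\lambda+\delta)-\delta,\qquad \Phi_w=\{\alpha\in\Delta^+:w^{-1}\alpha\notin\Delta^+\}.$$
The *relative Hasse diagram* is
$$W^{\mathfrak q}_{\mathfrak p}=\{w\in W:\Phi_w\subset\Delta^+(\mathfrak p_0\cap\mathfrak q_+)\}.$$

For a module $M$ over a Lie algebra $\mathfrak m$, the homology $H_*(\mathfrak m,M)$ is that of the complex $\Lambda^*\mathfrak m\otimes M$ with differential
$$
\begin{aligned}
\partial(x_1\wedge\dots\wedge x_k\otimes v)
={}&\sum_r(-1)^r\,x_1\wedge\cdots\widehat{x_r}\cdots\wedge x_k\otimes x_rv\\
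&+\sum_{r<s}(-1)^{r+s}[x_r,x_s]\wedge x_1\wedge\cdots\widehat{x_r}\cdots\widehat{x_s}\cdots\wedge x_k\otimes v .
\end{aligned}\tag{1}
$$

The nilradical $\mathfrak p_+$ acts trivially on every irreducible $\mathfrak p$-module. Such a module is therefore an irreducible $\mathfrak p_0$-module, and also a module over $\mathfrak q_+/\mathfrak p_+$. Let $F_\nu$ denote the irreducible $\mathfrak q_0$-module of lowest weight $-\nu$.

**Theorem** (Čap–Souček [3, Theorem 2.9]¹). *Let $V$ be an irreducible $\mathfrak p$-module of lowest weight $-\lambda$.*

*(a) For every $k$ there is an isomorphism of $\mathfrak q_0$-modules*
$$H_k(\mathfrak q_+/\mathfrak p_+,V)\;\cong\bigoplus_{w\in W^{\mathfrak q}_{\mathfrak p},\ \ell(w)=k}F_{w\cdot\lambda}.$$
*The weights $w\cdot\lambda$, for $w\in W^{\mathfrak q}_{\mathfrak p}$, are pairwise distinct.*

*(b) For $w\in W^{\mathfrak q}_{\mathfrak p}$, the weight $-(w\cdot\lambda)$ has multiplicity one in $\Lambda^*(\mathfrak q_+/\mathfrak p_+)\otimes V$.*

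The case $\mathfrak p=\mathfrak g$ is Kostant's theorem [13].

¹ Results of [3] are numbered here by their labels in the arXiv source, which give the subsection containing them.

## 2. Earlier proofs, and what is new

The Theorem amounts to Kostant's theorem for the parabolic subalgebra $\mathfrak q\cap\mathfrak p_0$ of the reductive algebra $\mathfrak p_0$. Quoting that result would only move the difficulty. The right comparison is therefore with all proofs of Kostant's theorem, and not only with [3].

The main routes are listed below, with what each needs beyond textbook facts on finite-dimensional representations.

| Route | Additional input |
|---|---|
| Hodge theory: Kostant [13], Cartier [4], Čap–Souček [3] | An adjoint differential, a Hodge decomposition, the formula for the Laplacian, and a norm inequality with its equality case |
| Central characters: Casselman–Osborne [5], Vogan [17, §3.2] | Resolutions by infinite-dimensional modules, the action of the centre of $U(\mathfrak g)$ on cohomology, and Harish-Chandra's theorem (or the norm inequality, if only the Casimir element is used) |
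| Resolutions or linkage: [8], [14], [16] | Generalized Verma modules or a linkage principle |
| Geometry: Bott [2], Demazure [7] | Sheaf cohomology on flag varieties, $\mathbb P^1$-fibrations, and the comparison of sheaf cohomology with Lie algebra cohomology |
| This paper | Lemma 1 below, proved by choosing invariant complements in a finite-dimensional complex |

The shortest earlier algebraic proof of the full statement that I know is the one by central characters.

**What is new.** In [3, Theorem 3.3], the formula
$$H_*(\mathfrak q_+,M)\cong H_*\bigl(\mathfrak q_+/\mathfrak p_+,H_*(\mathfrak p_+,M)\bigr)$$
for a $\mathfrak g$-module $M$ is deduced from the absolute and relative Kostant theorems. We show that a formula of this kind holds for an elementary reason, and that it implies both theorems. One application reduces the Borel case to $\mathfrak{sl}_2$, and a second reduces the general case to the Borel case.

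To my knowledge this proof of the full theorem is new. It has no Laplacian, Casimir computation, norm inequality, infinite-dimensional module, spectral sequence or sheaf. It does not use the Weyl character formula.

**Credit.** The idea that a simple reflection shifts the degree by one, and that the longest Weyl group element then forces vanishing, is Demazure's [7]. Sawin and Whitehead [15, Theorem 6.12] use an algebraic reduction to $\mathfrak{sl}_2$ for the Borel case with trivial coefficients. Aribaud [1] gave an early alternative algebraic proof of Kostant's theorem, which I have not been able to compare in detail. I claim no priority for the reflection step.

Lemma 1 is a degeneration statement of a familiar kind for the Hochschild–Serre spectral sequence [9]; see [6] for split extensions. Kapranov and Pimenov [12] use that spectral sequence to pass from Borel to parabolic subalgebras of $\mathfrak{gl}(m|n)$.

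## 3. Textbook facts

Let $\mathfrak r\supset\mathfrak h$ be the Levi factor of a standard parabolic subalgebra. Let $W(\mathfrak r)\subset W$ be its Weyl group and $\mathfrak n(\mathfrak r)$ the sum of its positive root spaces.

Call $\nu\in\mathfrak h^*$ *$\mathfrak r$-integral* if $\langle\nu,\alpha^\vee\rangle\in\mathbb Z$ for all $\alpha\in\Delta^+(\mathfrak r)$. Call it *$\mathfrak r$-dominant* if these numbers are nonnegative integers. No condition is imposed on the centre of $\mathfrak r$, on which $W(\mathfrak r)$ acts trivially.

We use the description of the irreducible $\mathfrak{sl}_2$-modules and the following facts; see [10, §§6, 7, 10, 20, 21] and [11, Chapter 1].

**(F1)** An $\mathfrak r$-module is completely reducible if and only if $\mathfrak h$ acts diagonalizably on it. An irreducible $\mathfrak r$-module $V$ is determined by its lowest weight $-\lambda$, and $\lambda$ is $\mathfrak r$-dominant. The lowest weight space is a line complementary to $\mathfrak n(\mathfrak r)V$. The character of $V$ is $W(\mathfrak r)$-invariant.

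**(F2)** Let $\alpha$ be a simple root of $\mathfrak r$. Then $\langle\delta,\alpha^\vee\rangle=1$, and $s_\alpha$ permutes $\Delta^+(\mathfrak r)\setminus\{\alpha\}$. If $\ell(s_\alpha w)>\ell(w)$, then $w^{-1}\alpha$ is positive.

**(F3)** We have $\ell(w)=|\Phi_w|$, and $w\in W(\mathfrak r)$ if and only if $\Phi_w\subset\Delta^+(\mathfrak r)$. The longest element of $W(\mathfrak r)$ has length $\dim\mathfrak n(\mathfrak r)$. Every $\mathfrak r$-integral weight is $W(\mathfrak r)$-conjugate to an $\mathfrak r$-dominant one. If $\lambda$ is $\mathfrak r$-dominant, then $\lambda+\delta$ has trivial stabilizer in $W(\mathfrak r)$.

## 4. The proof

### 4.1. The splitting lemma

**Lemma 1.** *Let $M$ be a module over a semidirect product $\mathfrak l\ltimes\mathfrak m$, and suppose that $\Lambda^*\mathfrak m\otimes M$ is completely reducible under $\mathfrak l$. Let $\mathfrak a,\mathfrak t\subset\mathfrak l$ be subalgebras with $[\mathfrak t,\mathfrak a]\subset\mathfrak a$. Then, as $\mathfrak t$-modules,*
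$$H_k(\mathfrak a\ltimes\mathfrak m,M)\cong\bigoplus_{i+j=k}H_i\bigl(\mathfrak a,H_j(\mathfrak m,M)\bigr).$$

*Proof.* The spaces $A_j=\Lambda^j\mathfrak m\otimes M$ form a complex of $\mathfrak l$-modules. Call its differential $d$.

Writing the factors from $\mathfrak a$ first identifies $\Lambda^*(\mathfrak a\ltimes\mathfrak m)\otimes M$ with $\Lambda^*\mathfrak a\otimes A$. On $\Lambda^i\mathfrak a\otimes A_j$, formula (1) reads
$$\partial=\partial_{\mathfrak a}+(-1)^i(1\otimes d),$$
where $\partial_{\mathfrak a}$ is the differential (1) for the $\mathfrak a$-module $A_j$. Indeed, $\partial_{\mathfrak a}$ collects the terms in which an element of $\mathfrak a$ acts on $M$ or enters a bracket. The remaining terms give $(-1)^i(1\otimes d)$.

Choose decompositions into $\mathfrak l$-submodules
$$A_j=B_j\oplus K_j\oplus S_j,\qquad B=\operatorname{im}d,\quad B\oplus K=\ker d .$$
Then $\Lambda^*\mathfrak a\otimes A$ is the direct sum of the $\mathfrak t$-stable subcomplexes $\Lambda^*\mathfrak a\otimes K$ and $\Lambda^*\mathfrak a\otimes(B\oplus S)$.

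On the first, $\partial=\partial_{\mathfrak a}$. Since $K_j\cong H_j(\mathfrak m,M)$, its homology is the right-hand side of the lemma.

The second is acyclic. To see this, define $\sigma$ on $B\oplus S$ to be the inverse of $d:S\to B$ on $B$, and zero on $S$. Then $d\sigma+\sigma d=1$. Since $\sigma$ is $\mathfrak a$-linear, the operator $h=(-1)^i(1\otimes\sigma)$ anticommutes with $\partial_{\mathfrak a}$. Hence $\partial h+h\partial=1$. ∎

In the two applications below, $\mathfrak l$ is a standard Levi factor and $\mathfrak t=\mathfrak h$. The hypothesis of complete reducibility then holds by (F1).

### 4.2. The Borel case

**Proposition 2.** *Let $\mathfrak r$ be a standard Levi factor, let $\mathfrak n=\mathfrak n(\mathfrak r)$, and let $V$ be an irreducible $\mathfrak r$-module of lowest weight $-\lambda$. Then, as $\mathfrak h$-modules,*
$$H_k(\mathfrak n,V)\cong\bigoplus_{w\in W(\mathfrak r),\ \ell(w)=k}\mathbb C_{-(w\cdot\lambda)}.$$

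*Proof.* All weights of $\Lambda^*\mathfrak n\otimes V$ are $\mathfrak r$-integral. For $\mathfrak r$-integral $\nu$ and $k\in\mathbb Z$, let $b_k(\nu)$ be the multiplicity of the weight $-\nu$ in $H_k(\mathfrak n,V)$. It vanishes unless $0\le k\le\dim\mathfrak n$.

*One reflection.* Let $\alpha$ be a simple root of $\mathfrak r$. Write $\mathfrak n=\mathfrak g_\alpha\ltimes\mathfrak m$, where $\mathfrak m$ is the sum of the other root spaces in $\mathfrak n$. The algebra $\mathfrak l=\mathfrak g_{-\alpha}\oplus\mathfrak h\oplus\mathfrak g_\alpha$ normalizes $\mathfrak m$.

Let $E$ be an irreducible $\mathfrak l$-module of lowest weight $-\mu$. Its $\mathfrak g_\alpha$-homology consists of the cokernel and the kernel of the action map $\mathfrak g_\alpha\otimes E\to E$. The cokernel is the lowest weight line, of weight $-\mu$. The kernel is $\mathfrak g_\alpha$ tensored with the highest weight line, so it has weight $\alpha-s_\alpha\mu=-(s_\alpha\cdot\mu)$.

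By Lemma 1, $H_*(\mathfrak n,V)$ is therefore a sum of pairs of lines. Each irreducible $\mathfrak l$-summand of $H_j(\mathfrak m,V)$, of lowest weight $-\mu$, contributes the weight $-\mu$ in degree $j$ and the weight $-(s_\alpha\cdot\mu)$ in degree $j+1$. The two kinds of line are distinguished by a sign, because $\langle\mu,\alpha^\vee\rangle\ge0$ gives
$$\langle\mu+\delta,\alpha^\vee\rangle>0>\langle s_\alpha\cdot\mu+\delta,\alpha^\vee\rangle .$$
It follows that
$$b_k(\nu)=b_{k+1}(s_\alpha\cdot\nu)\qquad\text{whenever }\langle\nu+\delta,\alpha^\vee\rangle\ge0,\tag{2}$$
since both sides count the summands of $H_k(\mathfrak m,V)$ of lowest weight $-\nu$. When the pairing is zero, both sides vanish.

*Iteration.* Suppose that $\nu+\delta$ is $\mathfrak r$-dominant. If $w\in W(\mathfrak r)$ and $\ell(s_\alpha w)>\ell(w)$, then (F2) gives
$$\langle w\cdot\nu+\delta,\alpha^\vee\rangle=\langle\nu+\delta,(w^{-1}\alpha)^\vee\rangle\ge0 .$$
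So (2) applies to $w\cdot\nu$, and induction on length yields
$$b_k(\nu)=b_{k+\ell(w)}(w\cdot\nu)\qquad\text{for all }k\in\mathbb Z,\ w\in W(\mathfrak r).\tag{3}$$

Take $w$ to be the longest element, which has length $\dim\mathfrak n$. Then (3) shows that $b_k(\nu)=0$ for $k>0$. In degree zero, $H_0(\mathfrak n,V)=V/\mathfrak nV\cong\mathbb C_{-\lambda}$. Thus $b_k(\nu)=1$ if $(k,\nu)=(0,\lambda)$, and $b_k(\nu)=0$ otherwise.

By (F3), every $\mathfrak r$-integral weight has the form $w\cdot\nu$ with $w\in W(\mathfrak r)$ and $\nu+\delta$ $\mathfrak r$-dominant, and the weights $w\cdot\lambda$ are distinct. The proposition now follows from (3). ∎

### 4.3. Proof of part (a)

Put
$$\mathfrak u=\mathfrak p_0\cap\mathfrak q_+,\qquad \mathfrak n=\mathfrak n(\mathfrak p_0),\qquad \mathfrak n_0=\mathfrak n(\mathfrak q_0).$$
Since $\mathfrak q_+=\mathfrak u\ltimes\mathfrak p_+$, we may replace $\mathfrak q_+/\mathfrak p_+$ by $\mathfrak u$. This respects the bracket, the $\mathfrak q_0$-action and the action on $V$. By (F1), $H_*(\mathfrak u,V)$ is a completely reducible $\mathfrak q_0$-module.

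We have $\mathfrak n=\mathfrak n_0\ltimes\mathfrak u$. Lemma 1 with $\mathfrak l=\mathfrak q_0$ gives an isomorphism of $\mathfrak h$-modules
$$H_k(\mathfrak n,V)\cong\bigoplus_{i+j=k}H_i\bigl(\mathfrak n_0,H_j(\mathfrak u,V)\bigr).\tag{4}$$
We compare, on the two sides, the weights $-\nu$ for which $\nu$ is $\mathfrak q_0$-dominant.

Let $\mathfrak r$ be $\mathfrak p_0$ or $\mathfrak q_0$, let $\mu$ be $\mathfrak r$-dominant, and let $w\in W(\mathfrak r)$. The weight $w\cdot\mu$ is $\mathfrak q_0$-dominant exactly when the integers
$$\langle w\cdot\mu+\delta,\alpha^\vee\rangle=\langle\mu+\delta,(w^{-1}\alpha)^\vee\rangle,\qquad\alpha\in\Delta^+(\mathfrak q_0),$$
are all positive. Each has the sign of the root $w^{-1}\alpha$, so the condition is $\Phi_w\cap\Delta^+(\mathfrak q_0)=\varnothing$. By (F3), this means $w\in W^{\mathfrak q}_{\mathfrak p}$ when $\mathfrak r=\mathfrak p_0$, and $w=1$ when $\mathfrak r=\mathfrak q_0$.

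Now fix a $\mathfrak q_0$-dominant $\nu$ and apply Proposition 2 to both sides of (4).

- On the left, $-\nu$ occurs once if $\nu=w\cdot\lambda$ for some $w\in W^{\mathfrak q}_{\mathfrak p}$ of length $k$. Otherwise it does not occur.
- On the right, a summand $F_\mu$ of $H_j(\mathfrak u,V)$ contributes $-\nu$ exactly when $i=0$ and $\mu=\nu$, and then contributes it once. So the multiplicity of $-\nu$ is the multiplicity of $F_\nu$ in $H_k(\mathfrak u,V)$.

This proves the stated decomposition. The weights $w\cdot\lambda$ are distinct by (F3). ∎

### 4.4. Proof of part (b)

Consider the formal character
$$\chi=e^{-\delta}\operatorname{ch}(\Lambda^*\mathfrak n\otimes V)=(\operatorname{ch}V)\;e^{-\delta}\prod_{\beta\in\Delta^+(\mathfrak p_0)}(1+e^\beta).$$
A simple reflection $s_\alpha\in W(\mathfrak p_0)$ fixes $\operatorname{ch}V$, fixes $e^{-\delta}(1+e^\alpha)$, and permutes the other factors. So $\chi$ is $W(\mathfrak p_0)$-invariant, and its coefficients at $-w(\lambda+\delta)$ and $-(\lambda+\delta)$ agree.

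In other words, $-(w\cdot\lambda)$ has the same multiplicity in $\Lambda^*\mathfrak n\otimes V$ as the lowest weight $-\lambda$, namely one. Its multiplicity in the subspace $\Lambda^*\mathfrak u\otimes V$ is therefore at most one. For $w\in W^{\mathfrak q}_{\mathfrak p}$ it is at least one, because the weight occurs in $H_*(\mathfrak u,V)$ by (a). ∎

This completes the proof of the Theorem.

## 5. The other two theorems of Čap and Souček

The two theorems in [3] that compare absolute and relative homology follow from Lemma 1 and its proof. No form of Kostant's theorem is needed.

Let $\mathfrak g$ be real or complex semisimple, and let $M$ be a $\mathfrak g$-module. Apply Lemma 1 with
$$\mathfrak l=\mathfrak p_0,\qquad\mathfrak m=\mathfrak p_+,\qquad\mathfrak a=\mathfrak u=\mathfrak p_0\cap\mathfrak q_+,\qquad\mathfrak t=\mathfrak q_0 .$$
The proof of the lemma works over $\mathbb R$, and complete reducibility can be checked after complexification. We obtain an isomorphism of $\mathfrak q_0$-modules
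$$H_k(\mathfrak q_+,M)\cong\bigoplus_{i+j=k}H_i\bigl(\mathfrak q_+/\mathfrak p_+,H_j(\mathfrak p_+,M)\bigr),\tag{5}$$
which is [3, Theorem 3.3].

Formula (1) gives the identity $x\cdot c=-\partial(x\wedge c)-x\wedge\partial c$. Hence $\mathfrak q_+$ acts trivially on both sides of (5), and (5) is an isomorphism of $\mathfrak q$-modules.

In the notation of the proof of Lemma 1, the filtration used in [3, §3.3] is $\mathcal F^j=\bigoplus_{s\ge j}\Lambda^*\mathfrak u\otimes A_s$. Let $c\in\mathcal F^j$ be a cycle of degree $k$. Its component $c_j\in\Lambda^{k-j}\mathfrak u\otimes A_j$ is killed by $1\otimes d$. The map $\Pi$ of [3, §3.4] projects $c_j$ to $\Lambda^{k-j}\mathfrak u\otimes H_j(\mathfrak p_+,M)$ and takes its homology class.

By the construction of (5), $\Pi(c)$ is exactly the $j$-th component of the class of $c$. So $\Pi$ vanishes on boundaries and is induced by the $\mathfrak q$-equivariant projection onto the $j$-th summand of (5). It is surjective, because the cycles in $\Lambda^{k-j}\mathfrak u\otimes K_j$ lie in $\mathcal F^j$. This is [3, Theorem 3.4].
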